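# Unambiguous stars must be nested, even in the presence of complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized star height problem asks whether some regular language requires nested Kleene stars when all Boolean operations are available. We answer this question for *unambiguous* stars, that is, stars applied to codes. Such stars suffice to express every regular language, and we leave union, complement and concatenation unrestricted. We prove that nesting is necessary for the word problem of every nonsolvable finite group, and already for a language over two letters recognized by the alternating group of degree five.

We obtain this from an inseparability theorem for group languages. Take a morphism onto a nonabelian simple group that sends some letter $a$ to an involution. No two of its fibers can be separated in the star-free closure of the languages $K^*$, where $K$ ranges over the regular codes in which $a$ is aperiodic. The proof shows that a long block of $a$'s acts on the automaton of $K^*$ through a system of tilings of a cyclic group. These tilings impose congruences on eigenvalues, which the relevant permutation groups cannot satisfy. The problem for ambiguous stars is not settled here.

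## 1. Introduction

A basic way to understand a class of regular languages is to determine which pairs of languages it can *separate*. Given a class $\mathcal C$, one says that $L_0$ is $\mathcal C$-separable from $L_1$ if some language of $\mathcal C$ contains $L_0$ and is disjoint from $L_1$. Place and Zeitoun [13] study this question for classes built from group languages by concatenation and Boolean operations. They show that, at the first level of such a hierarchy, separation reduces to separation by the group languages themselves.

In that line of work, which continues at higher levels [14], group languages are given as primitives. We look at the opposite question: how hard is it to *build* them? Concatenation and Boolean operations produce no nontrivial group [16], so the Kleene star is needed. The *generalized star height* of a language is the least nesting depth of stars in an expression for it that may use concatenation and all Boolean operations. Whether some language has height greater than one is, with the dot-depth problem, one of the questions on Brzozowski's list [3, 11].

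We consider the unambiguous version of this measure. The star $K^*$ is unambiguous when each of its words has a unique factorization into words of $K$, that is, when $K$ is a *code*. The *unambiguous height* of a language is defined as above, using only stars of codes. It is always finite, since the usual translation of a deterministic automaton into an expression applies the star only to prefix codes.

**State of the art.** Without complement, star height is unbounded [6]. With complement, the languages of height zero are the aperiodic ones, by Schützenberger's theorem [16]. Height one contains the languages recognized by commutative groups [7] and by nilpotent groups of class two [12], as well as various languages that count factors [2].

Lower bounds face a known obstacle. Pin, Straubing and Thérien [12] proved that every regular language is the inverse image, under a morphism, of a language of height at most one. A lower bound must therefore distinguish letters from words. We know of no earlier example of a language of height greater than one, in either the unrestricted or the unambiguous sense.

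**Contributions.** We give such examples for the unambiguous height. Let $\eta:\{a,b\}^*\to \mathrm{Alt}(5)$ be the morphism defined by
$$\eta(a)=(1\,2)(3\,4),\qquad \eta(b)=(1\,3\,5).$$
Then $\eta^{-1}(1)$ has unambiguous height at least two. So does the word problem of any nonsolvable finite group $G$, written over the alphabet $G$.

Our main theorem is stronger in three ways.

- It rules out separation, and not only definability.
- The codes under the stars need not be star-free. They may be arbitrary regular codes that do not count the length of a block of $a$'s modulo any integer.
- All languages recognized by solvable monoids may be used for free.

We also show that the symmetric group $\mathrm{Sym}(n)$ has generators for which its word problem has unambiguous height at most one. Hence, having unambiguous height at most one is not a property of the syntactic monoid.

The argument combines classical tools. The groups associated with a code come from the theory of unambiguous monoids of relations [1]. The closest precedent is the study of finite bifix codes. There, a letter gives a full cycle in the group, and the theorems of Burnside and Schur on primitive groups containing such a cycle apply [15, 1]. For a general code, a letter need not give a cycle. We replace cycles by objects that we call *rotors*, and analyze them with a counting argument from the theory of integer tilings [4].

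**Important remark.** The restriction to codes is essential to the proof, which counts paths in automata. We do not solve the problem for arbitrary stars. The proof also uses two consequences of the classification of finite simple groups, stated in Section 2.2.

**Organization of the paper.** Section 2 gives the definitions and the facts on groups that we use. Section 3 introduces rotors and establishes their arithmetic properties. Section 4 states and proves the main results.

## 2. Preliminaries

### 2.1 Words, codes and classes

Alphabets are finite. A language $K\subseteq A^+$ is a *code* if every word has at most one factorization into words of $K$. For instance, $K$ is a code if none of its words is a proper prefix of another. It is then called a *prefix code*.

**Star-free closure and height.** For a class $\mathcal C$ of languages over $A$, let $\mathrm{SF}(\mathcal C)$ be the least class that contains $\mathcal C$ and the finite languages and is closed under Boolean operations and concatenation. We define
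$$\mathcal U_0=\mathrm{SF}(\emptyset),\qquad \mathcal U_{h+1}=\mathrm{SF}\big(\mathcal U_h\cup\{K^*\mid K\in\mathcal U_h\text{ is a code}\}\big).$$
The *unambiguous height* of $L$ is the least $h$ such that $L\in\mathcal U_h$.

Every regular language belongs to some $\mathcal U_h$. Indeed, in the McNaughton–Yamada construction [10], a starred language labels the paths that return to a given state for the first time while staying in a given set of states. In a deterministic automaton, this is a prefix code.

**The basis $\mathcal D_a$.** Let $a\in A$. A language $L$ is *$a$-aperiodic* if there is an $m$ such that
$$xa^my\in L\iff xa^{m+1}y\in L\qquad\text{for all }x,y\in A^*.$$
We write $\mathcal D_a$ for the class consisting of:

1. the $a$-aperiodic regular languages;
2. the languages recognized by finite monoids whose subgroups are all solvable;
3. the languages $K^*$, where $K$ is an $a$-aperiodic regular code.

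Star-free languages are $a$-aperiodic. Hence $\mathcal U_1\subseteq \mathrm{SF}(\mathcal D_a)$ for every letter $a$.

We handle star-free closure with the following standard lemma (compare [17]).

**Lemma 1.** *Let $\rho_1,\dots,\rho_r$ be morphisms recognizing $L_1,\dots,L_r$, and let $L\in\mathrm{SF}(\{L_1,\dots,L_r\})$. For all large enough $n$, the following holds. If every $\rho_i(w)$ is idempotent, then*
$$xw^ny\in L\iff xw^{n+1}y\in L\qquad\text{for all }x,y\in A^*.$$

*Proof.* If the property holds for $n$, it holds for all larger integers. It holds for each $L_i$ and each finite language, and it is preserved by Boolean operations.

Suppose that it holds for $L'$ with $n'$ and for $L''$ with $n''$, and let $n=n'+n''+1$. In a factorization $xw^ny=z'z''$, either $xw^{n'}$ is a prefix of $z'$ or $w^{n''}y$ is a suffix of $z''$. We may insert a copy of $w$ in that factor. In a factorization $xw^{n+1}y=z'z''$, either $xw^{n'+1}$ is a prefix of $z'$ or $w^{n''+1}y$ is a suffix of $z''$, and we may remove a copy. Thus the property holds for $L'L''$. ∎

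### 2.2 Finite groups

All groups are finite. Throughout the paper, $T$ is a nonabelian simple group.

**Lemma 2.** *Let $\psi:\Gamma\to T$ be a surjective morphism, and let $N_1,\dots,N_r$ be normal subgroups of $\Gamma$. Either $\psi(N_i)=1$ for some $i$, or $\psi(N_1\cap\dots\cap N_r)=T$.*

*Proof.* The image of a normal subgroup is $1$ or $T$. If $\psi(N)=\psi(N')=T$, then $\psi(N\cap N')$ contains $\psi([N,N'])=[T,T]=T$. ∎

**Permutation groups.** Permutations act on the right. We identify a permutation $\pi$ with the matrix having a $1$ at each position $(p,p\pi)$ and zeros elsewhere. A *block system* is a partition preserved by the permutations under consideration. A transitive group is *primitive* if it has only the two trivial block systems. The *socle* of a group is the product of its minimal normal subgroups.

The first two facts below can be found in [5, Chapters 4 and 7].

**Fact 3** (O'Nan–Scott theorem and Schreier's conjecture). *Let $P$ be a primitive group on a set $B$, with $|B|\ge2$. One of the following holds.*

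1. *(Affine case.) The set $B$ is a vector space over a prime field $\mathbb F_\ell$. The group $P$ is generated by the translations and an irreducible group $P_0\le \mathrm{GL}(B)$.*
2. *The socle of $P$ is a product $S_1\times\dots\times S_k$ of copies of a nonabelian simple group $S$. The orbits of all the $S_j$ have the same size $m>1$. Either $|B|=m^k$, or $m=|S|$ and $|B|=m^{k'}$ for an integer $k'\geq k/2$. If $k\le 2$, the quotient of $P$ by its socle is solvable.*

*Moreover, if $P$ has two distinct minimal normal subgroups, then each acts regularly and is the centralizer of the other.*

**Fact 4** (Jordan, Burnside). *Let $P$ be primitive on $B$, and let $B_0\subsetneq B$ have at least two elements. Suppose that a subgroup of $P$ is transitive on $B_0$ and fixes all other points. Then $P$ is doubly transitive. Consequently, it is affine or its socle is a nonabelian simple group.*

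**Fact 5** (Hering). *Let $V$ be a finite vector space, and let $N$ be a normal subgroup of $G\le\mathrm{GL}(V)$. If $N$ is transitive on $V\setminus\{0\}$, then $G/N$ is solvable.*

Fact 5 is read off from the list of transitive linear groups [8], [9, Appendix 1]. A nonsolvable group in that list has exactly one nonabelian composition factor. Its largest solvable normal subgroup either consists of scalars over a field on which $V$ has dimension at least two, or is a $2$-group with $|V|=81$. In both cases, that subgroup is intransitive on $V\setminus\{0\}$.

## 3. The rotor framework

We first describe how the powers of a letter act on the automaton of an unambiguous star. We then derive arithmetic constraints from this description.

### 3.1 From codes to rotors

Let $\Omega$ be a finite set, let $\Omega_0\subseteq\Omega$ be nonempty, and let $d\geq1$. A *rotor* on $\Omega$ with *support* $\Omega_0$ is a family $(\pi_i)_{0\le i<d}$ of permutations of $\Omega$ satisfying two conditions.

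- The permutation $\pi_0$ is the identity, and every $\pi_i$ fixes all points outside $\Omega_0$.
- There are nonzero polynomials $u_p,v_p\in\mathbb N[t]$, for $p\in\Omega_0$, such that
$$\sum_{i\,:\,p\pi_i=q}t^i\ \equiv\ u_p(t)\,v_q(t)\pmod{t^d-1}\qquad\text{for all }p,q\in\Omega_0.\tag{1}$$

For example, the powers of a cycle of length $d$ form a rotor: on $\Omega_0=\{0,\dots,d-1\}$, take $u_p=t^{d-p}$ and $v_q=t^q$. In general, the $\pi_i$ need not form a group. However, (1) implies that for all $p,q\in\Omega_0$, some $\pi_i$ maps $p$ to $q$.

**Lemma 6.** *Consider a rotor that preserves a block system. Either its support lies in a single block, or its support is a union of blocks. In the second case, it induces a rotor on the set of blocks.*

*Proof.* A block containing a point outside $\Omega_0$ is stable under every $\pi_i$. If it also meets $\Omega_0$, it therefore contains $\Omega_0$. This gives the alternative.

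In the second case, choose a point $p$ in each block $C\subseteq\Omega_0$, and set $u_C=u_p$ and $v_C=\sum_{q\in C}v_q$. Since $C\pi_i=C'$ if and only if $p\pi_i\in C'$, Equation (1) holds for the blocks. ∎

The next proposition is the only place where unambiguity is used. It is also where it matters that $a$ is a letter.

**Proposition 7.** *Let $K$ be an $a$-aperiodic regular code. There is a morphism $\rho$ into a finite monoid that recognizes $K^*$ and has the following property.*

*Let $z$ be a word such that $H=\{\rho(zwz)\mid w\in A^*\}$ is a group with identity $\rho(z)$. Suppose that the sequence $h_i=\rho(za^iz)$ is not eventually constant. Then $H$ acts faithfully on a finite set, and there are $m\ge0$ and $d\ge2$ such that $(h_{m+i}h_m^{-1})_{0\le i<d}$ is a rotor for this action.*

*Proof.* We proceed in three steps.

**The automaton.** Take the minimal deterministic automaton of $K$ and add a new state $\star$, with the same outgoing transitions as the initial state. For every transition that enters a final state, add a transition with the same source and label that enters $\star$. The paths from $\star$ to $\star$ labeled by $w$ correspond bijectively to the factorizations of $w$ into words of $K$.

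Keep only $\star$ and the states that lie on such paths. Let $\rho(w)$ be the integer matrix whose $(p,q)$ entry counts the paths from $p$ to $q$ labeled by $w$. As $K$ is a code, all entries are $0$ or $1$. Hence $\rho$ has finite image, and it recognizes $K^*$.

**The action.** This step is classical [1, Chapter 9]. Let $E=\rho(z)$ and $\Omega=\{q\mid E_{qq}=1\}$. For distinct $p,q\in\Omega$, we have $E_{pq}=(E^2)_{pq}\ge 2E_{pq}$, so $E_{pq}=0$.

Let $C$ and $R$ be the submatrices of $E$ formed by the columns and by the rows indexed by $\Omega$, respectively. Then $RC$ is the identity matrix. Thus $CR$ is an idempotent of rank $|\Omega|$, and $E(CR)=(CR)E=CR$. The rank of $E$ equals its trace, which is $|\Omega|$. It follows that $CR=E$.

Therefore $h\mapsto RhC$ is an injective morphism on $H$. Its values are matrices over $\mathbb N$ whose inverses are also over $\mathbb N$, so they are permutation matrices. In this action, $h_i$ is represented by $R\rho(a^i)C$.

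**The powers of $a$.** Let $D_i$ be the matrix counting the paths labeled by $a^i$ that never visit $\star$. Let $f_i$ be the column vector counting those that end in $\star$ and do not visit it earlier. Let $g_i$ be the row vector counting those that start in $\star$ and do not visit it again.

Since $K$ is $a$-aperiodic, the sequence $q\cdot a^i$ is eventually constant for each state $q$ of the minimal automaton. Hence the sequences $D_i$, $f_i$ and $g_i$ are eventually constant. Cutting a path at its first and last visits to $\star$ gives
$$\rho(a^i)=D_i+\sum_{\substack{j+k+l=i\\ a^k\in K^*}} f_j\,g_l .\tag{2}$$

Suppose that $K$ contains no power of $a$. Then the sum in (2) is a convolution of two eventually constant sequences, so it is eventually an affine function of $i$. Being bounded, it is eventually constant. This contradicts the hypothesis on $(h_i)$.

Thus $K$ contains a power $a^d$, and it contains only one because it is a code. So $a^k\in K^*$ if and only if $d$ divides $k$. The column of $\rho(a^i)$ indexed by $\star$ is $f_i+f_{i-d}+f_{i-2d}+\cdots$, and it is bounded. Hence only finitely many $f_j$ are nonzero. Symmetrically, only finitely many $g_l$ are nonzero.

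Take for $m$ a large multiple of $d$. Let $\pi_i$ be the permutation matrix of $h_{m+i}h_m^{-1}$, and let $\sigma$ be that of $h_m^{-1}$. Set
$$D=RD_mC\sigma,\qquad u=\sum_j Rf_j\,t^j,\qquad v=\sum_l g_lC\sigma\,t^l .$$
By (2), the sequence $(h_{m+i})_{i\ge0}$ has period $d$. Moreover, for $0\le i<d$, the matrix $\pi_i$ is the sum of $D$ and the coefficient of $t^i$ in $uv$, reduced modulo $t^d-1$. As the sequence is not constant, we have $d\geq 2$, $u\neq0$ and $v\neq0$.

Let $\Omega_0=\{p\mid u_p\ne0\}$. If $p\notin\Omega_0$, then row $p$ of $\pi_i$ does not depend on $i$. Since $\pi_0$ is the identity, every $\pi_i$ fixes $p$.

If $p\in\Omega_0$, then $uv$ contributes to row $p$ of some $\pi_i$. That row has sum $1$, so row $p$ of $D$ is zero. This proves (1). Finally, $p\pi_0=p$ gives $v_p\neq 0$ for $p\in\Omega_0$. ∎

### 3.2 The arithmetic of rotors

Fix a prime $\ell$, and write $\nu$ for the $\ell$-adic valuation. For $j\ge0$, let $\zeta_j$ be a complex root of unity of order $\ell^j$. For $j\ge1$, its minimal polynomial is
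$$\Phi_j(t)=1+t^{\ell^{j-1}}+t^{2\ell^{j-1}}+\dots+t^{(\ell-1)\ell^{j-1}}.$$
Note that $\Phi_j(\zeta_i)=\ell$ whenever $i<j$. In particular, $\Phi_j(1)=\ell$.

Given $d$, we call $f,g\in\mathbb N[t]$ *complementary* if
$$fg\equiv 1+t+\dots+t^{d-1}\pmod{t^d-1}.$$
This says that their exponents form a tiling of $\mathbb Z/d\mathbb Z$. We set
$$J(f)=\{j\mid 1\le j\le\nu(d),\ f(\zeta_j)=0\}.$$
The first lemma is the argument behind condition (T1) of Coven and Meyerowitz [4].

**Lemma 8.** *If $f$ and $g$ are complementary, then $\{1,\dots,\nu(d)\}$ is the disjoint union of $J(f)$ and $J(g)$, and $|J(f)|=\nu(f(1))$.*

*Proof.* The product $fg$ vanishes at $\zeta_j$ for $1\le j\le\nu(d)$, so the two sets cover this range. The product of the $\Phi_j$ with $j\in J(f)$ divides $f$ in $\mathbb Z[t]$. Hence $|J(f)|\le\nu(f(1))$, and likewise for $g$. Since $f(1)g(1)=d$, both inequalities are equalities and the two sets are disjoint. ∎

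**Lemma 9.** *Let $f,g\in\mathbb Z[t]$, with $f(1)$ not divisible by $\ell$. Let $e\geq 1$ and $0=j_0<j_1<\dots<j_e$. Suppose that there are integers $\theta_0,\dots,\theta_e$ such that $g(\zeta_{j_i})=\theta_i f(\zeta_{j_i})$ for all $i$. Then $\ell^e$ divides $\theta_1-\theta_0$.*

*Proof.* The polynomial $g-\theta_ef$ vanishes at $\zeta_{j_e}$, so it equals $\Phi_{j_e}g'$ for some $g'\in\mathbb Z[t]$. For $i<e$, we obtain
$$\ell\, g'(\zeta_{j_i})=(\theta_i-\theta_e)f(\zeta_{j_i}).$$
Apply the ring morphism $\mathbb Z[\zeta_{j_i}]\to\mathbb F_\ell$ that sends $\zeta_{j_i}$ to $1$. It shows that $\ell$ divides $\theta_i-\theta_e$.

If $e=1$, we are done. Otherwise, apply the induction hypothesis to $f$, $g'$ and the integers $(\theta_i-\theta_e)/\ell$, for $i<e$. ∎

We now come to the key property of rotors. Consider a rotor whose support is all of $\Omega$. Let $B$ be a block of a block system that it preserves, where $B=\Omega$ is allowed. The *commutant on $B$* is the algebra of complex $B\times B$ matrices that commute with the restriction $\pi_i|_B$ for every $i$ such that $B\pi_i=B$.

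**Proposition 10.** *In this setting, the following hold.*

1. *The commutant on $B$ is commutative. Each matrix $X$ in it has a constant row sum, written $\theta(X)$.*
2. *Let $\ell$ be a prime dividing $|B|$, and let $e=\nu(|B|)$. The matrices of the commutant have a common eigenvector $y$ whose coordinates sum to zero, with the following property. If $X$ is in the commutant and has integer entries and integer eigenvalues, then its eigenvalue on $y$ is congruent to $\theta(X)$ modulo $\ell^e$.*

*Proof.* Let $\mathbf u$ be the column $(u_p)_{p\in B}$ and $\mathbf v$ the row $(v_q)_{q\in B}$. For every $d$-th root of unity $\zeta$, Equation (1) gives
$$M(\zeta):=\sum_{i\,:\,B\pi_i=B}\zeta^i\,\pi_i|_B=\mathbf u(\zeta)\mathbf v(\zeta).$$
Every $X$ in the commutant commutes with $M(\zeta)$, so it preserves the column space of $M(\zeta)$. When $M(\zeta)\ne0$, this makes $\mathbf u(\zeta)$ an eigenvector of $X$.

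The sum of all the $M(\zeta)$ is $d$ times the identity. Hence these common eigenvectors span $\mathbb C^B$, and the commutant is commutative.

Choose a set $Z\subseteq\Omega$ containing one point of each block, and define
$$U=\sum_{p\in\Omega}u_p,\qquad V=\sum_{q\in\Omega}v_q,\qquad U'=\sum_{p\in B}u_p,\qquad V'=\sum_{q\in Z}v_q .$$
Each $\pi_i$ maps $p$ to exactly one point, maps exactly one point to $q$, and maps exactly one point of $B$ into $Z$. By (1), the pairs
$$(u_p,V),\qquad (U,v_q),\qquad (U',V')$$
are therefore complementary. In particular, $u_p(1)$ does not depend on $p$. Thus $\mathbf u(1)$ is a constant eigenvector, which completes the first assertion.

By Lemma 8, the set $J_0=J(u_p)$ does not depend on $p$, and $J(v_q)$ does not depend on $q$. We have $J_0\subseteq J(U')$ and $U'(1)=|B|\,u_p(1)$. By Lemma 8 again, $J(U')\setminus J_0$ has exactly $e$ elements, say $j_1<\dots<j_e$.

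Let $j$ be one of them. The coordinates of $\mathbf u(\zeta_j)$ are nonzero since $j\notin J_0$, and they sum to zero since $j\in J(U')$. Moreover, $j\notin J(V')$, so $v_q(\zeta_j)\neq0$ for some $q$, and hence for all $q$. Thus $M(\zeta_j)\ne 0$, and $\mathbf u(\zeta_j)$ is a common eigenvector. We take $y=\mathbf u(\zeta_{j_1})$.

Let $X$ be as in the second assertion. Put $j_0=0$, and let $\theta_i\in\mathbb Z$ be the eigenvalue of $X$ on $\mathbf u(\zeta_{j_i})$. In particular, $\theta_0=\theta(X)$.

The polynomial $\Phi=\prod_{j\in J_0}\Phi_j$ divides every $u_p$. Fix $p\in B$, and write $u_p=\Phi f$ and $(X\mathbf u)_p=\Phi g$, with $f,g\in\mathbb Z[t]$. Since $|J_0|=\nu(u_p(1))$, the prime $\ell$ does not divide $f(1)$. Since $\Phi(\zeta_{j_i})\neq 0$, we have $g(\zeta_{j_i})=\theta_if(\zeta_{j_i})$ for $0\le i\le e$. Lemma 9 gives $\theta_1\equiv\theta_0\pmod{\ell^e}$. ∎

## 4. Inseparability of group languages

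### 4.1 Statements

We may now state the main theorem.

**Theorem 11.** *Let $\eta:A^*\to T$ be a morphism onto a finite nonabelian simple group, and let $a\in A$ be a letter such that $\eta(a)$ has order two. Let $L\in\mathrm{SF}(\mathcal D_a)$. For every $g\in T$, there is a word $w\in\eta^{-1}(g)$ such that, for all large enough $n$,*
$$xw^ny\in L\iff xw^{n+1}y\in L\qquad\text{for all }x,y\in A^*.$$
*Consequently, for all $g_0,g_1\in T$, the language $\eta^{-1}(g_0)$ is not $\mathrm{SF}(\mathcal D_a)$-separable from $\eta^{-1}(g_1)$.*

Since $\mathcal U_1\subseteq\mathrm{SF}(\mathcal D_a)$, every language recognized by $\eta$, other than $\emptyset$ and $A^*$, has unambiguous height at least two. This covers the example in the introduction.

For a group $G$, let $W_G$ be the set of words over the alphabet $G$ whose product is $1$.

**Corollary 12.** *If $G$ is a nonsolvable finite group, then $W_G$ has unambiguous height at least two.*

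*Proof.* Some subgroup $G'\le G$ has a nonabelian simple quotient $T$. Let $A=G'$, and let $\eta:A^*\to T$ be the evaluation morphism. The group $T$ has even order by the Feit–Thompson theorem, so some letter $a$ is sent to an involution.

Suppose that $W_G\in\mathcal U_1$. Restriction to the subalphabet $A$ commutes with union, complement, concatenation and star, and it preserves codes. Hence $W_{G'}\in\mathcal U_1$ over $A$.

Apply Theorem 11 to $W_{G'}$ with some $g\neq1$, and let $n$ be a large multiple of $|G'|$. Then $w^n\in W_{G'}$ and $w^{n+1}\notin W_{G'}$, a contradiction. ∎

Some hypothesis on the letters is necessary. For $1\le i<n$, let $c_i\in\mathrm{Sym}(n)$ be the cycle that maps $i$ to $n$, maps $j$ to $j-1$ when $j>i$, and fixes the other points. These cycles generate $\mathrm{Sym}(n)$.

**Proposition 13.** *Every language recognized by the evaluation morphism $\{c_1,\dots,c_{n-1}\}^*\to\mathrm{Sym}(n)$ has unambiguous height at most one.*

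*Proof.* Consider the automaton with states $1,\dots,n$ given by the action of the $c_i$. Delete the transitions that enter $n$, namely those from $i$ labeled by $c_i$. Let $L_{p,q}$ be the set of labels of the remaining paths from $p$ to $q$.

No remaining transition increases the state, so the transition monoid of this partial automaton is aperiodic. Hence each $L_{p,q}$ is star-free [16].

The language $K_p=\bigcup_{i<n}L_{p,i}c_i$ is star-free as well. Moreover, $K_n$ is a prefix code, since it labels the first returns to $n$. The set of words that map $p$ to $q$ is
$$L_{p,q}\ \cup\ K_p\,K_n^*\,L_{n,q}.$$
Every language recognized by the morphism is a Boolean combination of these sets. ∎

**Corollary 14.** *There are languages of unambiguous height exactly two. There are two languages with syntactic monoid $\mathrm{Sym}(5)$, exactly one of which has unambiguous height at most one. The class $\mathcal U_1$ is not closed under inverse morphisms.*

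*Proof.* If $\mathcal U_2=\mathcal U_1$, then $\mathcal U_h=\mathcal U_1$ for all $h\geq1$, so $\mathcal U_1$ contains all regular languages. This contradicts Corollary 12.

For the other assertions, compare $W_{\mathrm{Sym}(5)}$ with the set of words over $\{c_1,\dots,c_4\}$ whose product is $1$. Both have syntactic monoid $\mathrm{Sym}(5)$, and the first is an inverse morphic image of the second. Corollary 12 and Proposition 13 conclude. ∎

### 4.2 Proof of Theorem 11

The proof rests on the following statement about permutation groups.

**Proposition 15.** *Let $\Gamma$ be a permutation group on a finite set $\Omega$, let $\psi:\Gamma\to T$ be a surjective morphism, and let $\tau\in T$ have order two. There is no rotor $(\pi_i)_{0\le i<d}$ in $\Gamma$, with $d\ge2$, such that $\psi(\pi_i)=\tau^i$ for all $i$.*

We first use it to prove Theorem 11. The language $L$ is built from finitely many languages $L_1,\dots,L_r\in\mathcal D_a$. For those of the first two kinds, let $\rho_j$ be the syntactic morphism of $L_j$. For those of the third kind, let $\rho_j$ be given by Proposition 7.

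Let $M$ be the image of $A^*$ under $(\rho_1,\dots,\rho_r,\eta)$. Choose a word $z$ whose image $\epsilon$ is an idempotent in the minimal ideal of $M$. Then $H=\epsilon M\epsilon$ is a group. Since $\eta(z)=1$, the last coordinate is a surjective morphism from $H$ to $T$.

The $j$-th coordinate maps $H$ onto the group $H_j=\{\rho_j(zwz)\mid w\in A^*\}$. Let $N_j$ be its kernel. We claim that no $N_j$ has trivial image in $T$. Otherwise, there is a surjective morphism $\psi:H_j\to T$ such that
$$\psi(\rho_j(zwz))=\eta(w)\qquad\text{for all }w\in A^*.$$
In particular, the sequence $\rho_j(za^iz)$ is not eventually constant, so $L_j$ is not of the first kind. The group $H_j$ is not solvable, so $L_j$ is not of the second kind. For the third kind, Proposition 7 yields a rotor in $H_j$ with $\psi(\pi_i)=\eta(a)^i$, which contradicts Proposition 15. The claim follows.

By Lemma 2, the intersection of the $N_j$ maps onto $T$. Thus, for every $g\in T$, there is a word $w$ such that $\eta(w)=g$ and $\rho_j(w)=\rho_j(z)$ for all $j$. These elements $\rho_j(w)$ are idempotent, and Lemma 1 gives the first assertion of Theorem 11.

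For the second, suppose that $\eta^{-1}(g_0)\subseteq L$. Take $g=g_0^{-1}g_1$, a word $x\in\eta^{-1}(g_0)$ and a large multiple $n$ of $|T|$. Then $xw^n\in L$. Hence $xw^{n+1}$ belongs to both $L$ and $\eta^{-1}(g_1)$.

It remains to prove Proposition 15. We isolate an argument on linear groups that is needed twice.

**Lemma 16.** *Let $V$ be a finite vector space over $\mathbb F_\ell$, let $P_0\le\mathrm{GL}(V)$ be irreducible, and let $\psi:P_0\to T$ be surjective. Let $\tau\in T$ have order two, and let $Q$ be the group generated by $\psi^{-1}(\{1,\tau\})$ and the nonzero scalars. Then no orbit of $Q$ contains the complement of a proper subspace of $V$.*

*Proof.* Suppose that $O$ is such an orbit. Then $|O|\ge|V|/2$.

Let $G=\mathbb F_\ell^\times P_0$ and $N=\mathbb F_\ell^\times\ker\psi$. The scalars in $P_0$ are central, so they lie in $\ker\psi$. Hence $G/N\cong T$, and $N$ has index two in $Q$.

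Every $G$-orbit of nonzero vectors spans $V$, by irreducibility, and so it meets $O$. Thus $G$ is transitive on $V\setminus\{0\}$.

The $N$-orbits on $V\setminus\{0\}$ therefore have equal size, and $T$ permutes them transitively. Let $s$ be their number. Since $T$ is nonabelian and simple, $s=1$ or $s\ge5$. As $O$ is the union of at most two $N$-orbits and $|O|\geq|V|/2$, we get $s=1$. So $N$ is transitive on $V\setminus\{0\}$, which contradicts Fact 5. ∎

Assume now that Proposition 15 is false, and take a counterexample with $|\Omega|$ minimal. Let $\Omega_0$ be the support of the rotor. As $\psi(\pi_1)\ne1$, we have $|\Omega_0|\geq 2$.

**First part: reduction to a primitive group.** The kernels of the actions of $\Gamma$ on its orbits have trivial intersection. By Lemma 2, $\psi$ factors through the action on one orbit. The permutation $\pi_1$ moves a point of that orbit, so the orbit meets $\Omega_0$ and therefore contains it. By minimality, $\Gamma$ is transitive.

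Choose a block system for $\Gamma$ whose blocks are as small as possible without being singletons, and let $B$ be one of its blocks. Let $P$ be the group induced on $B$ by the stabilizer of $B$. This group is primitive. If $B=\Omega$, then $P=\Gamma$.

Suppose that $B\neq\Omega$, and let $\Lambda$ be the kernel of the action on blocks. If $\psi(\Lambda)=1$, then $\psi$ factors through this action, and $\pi_1$ moves a block. Lemma 6 then gives a smaller counterexample. Hence $\psi(\Lambda)=T$.

For a block $C$, let $\Lambda_C$ be the subgroup of $\Lambda$ that fixes $C$ pointwise. These subgroups are normal in $\Lambda$ and have trivial intersection. By Lemma 2, one of them lies in $\ker\psi$. They are conjugate in $\Gamma$, so they all do.

Now let $\gamma\in\Gamma$ fix a block $C$ pointwise. Then $[\gamma,\Lambda]\subseteq\Lambda_C$, so $\psi(\gamma)$ is central in $T$. Thus $\psi(\gamma)=1$. This has two consequences.

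- The morphism $\psi$ induces a surjective morphism from $P$ to $T$, which we also call $\psi$.
- The permutation $\pi_1$ fixes no block pointwise. So $\Omega_0$ meets every block, and $\Omega_0=\Omega$ by Lemma 6.

In all cases, we have a primitive group $P$ on $B$ and a surjective morphism $\psi:P\to T$ such that
$$\psi(\pi_i|_B)\in\{1,\tau\}\qquad\text{whenever }B\pi_i=B.\tag{3}$$
Moreover, either $\Omega_0=\Omega$, or $\Omega_0\subsetneq B=\Omega$.

We next check that the socle of $P$ is not a nonabelian simple group. If it were, then by Fact 3 it would not lie in $\ker\psi$. As it is the only minimal normal subgroup, $\psi$ would be an isomorphism. By (3), the permutations $\pi_i|_B$ would take only two values, so $|B\cap\Omega_0|\le2$. If $\Omega_0=\Omega$, this gives $|B|\leq2$, which is absurd. Otherwise, $\pi_1$ is a transposition, whereas a nonabelian simple permutation group contains only even permutations.

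**Second part: the support is proper.** Suppose that $\Omega_0\subsetneq B=\Omega$. The group $\Delta$ generated by the rotor is transitive on $\Omega_0$ and fixes all other points. By Fact 4 and the preceding paragraph, $P$ is affine.

Choose the origin of $B$ outside $\Omega_0$, so that $\Delta\le P_0$. The translations form an abelian normal subgroup of $P$, so they lie in $\ker\psi$. Hence $\psi(P_0)=T$.

The fixed points of $\Delta$ form a proper subspace. Its complement is $\Omega_0$, which is a single $\Delta$-orbit. By (3), $\psi(\Delta)\subseteq\{1,\tau\}$. This contradicts Lemma 16.

**Third part: the support is full.** Suppose that $\Omega_0=\Omega$, so that Proposition 10 applies. We follow the two cases of Fact 3.

*The affine case.* Let $|B|=\ell^e$. As before, $\psi$ is trivial on translations and maps $P_0$ onto $T$. Let $Q$ be the group defined in Lemma 16.

Let $y$ be the vector given by Proposition 10 for the prime $\ell$. Expand it in the basis of characters of the additive group $B$, and choose a character $\chi$ with a nonzero coefficient. The coordinates of $y$ sum to zero, so $\chi$ is nontrivial. Its kernel $W$ is a hyperplane.

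Let $O$ be a $Q$-orbit that is not contained in $W$. Define $X_{pq}=1$ if $q-p\in O$, and $X_{pq}=0$ otherwise. By (3), the linear part of each $\pi_i|_B$ lies in $Q$, so $X$ belongs to the commutant.

The characters form an eigenbasis for $X$. Since $O$ is closed under nonzero scalars, the eigenvalue on $\chi$ is
$$\sum_{x\in O}\chi(x)=|O|-\frac{\ell}{\ell-1}\,|O\setminus W|.$$
The same formula for the other characters shows that all eigenvalues of $X$ are integers.

The vector $y$ is an eigenvector of $X$ in which $\chi$ occurs, so it has the same eigenvalue as $\chi$. The row sum of $X$ is $|O|$. By Proposition 10, $\ell^e$ divides the positive integer $\frac{\ell}{\ell-1}|O\setminus W|$. Hence
$$|O\setminus W|\ge\ell^e-\ell^{e-1}=|B\setminus W|.$$
Thus $O$ contains $B\setminus W$, which contradicts Lemma 16.

*The nonaffine case.* Let $S_1\times\dots\times S_k$ be the socle of $P$, and let $m$ be as in Fact 3. Let $X_j$ be the matrix with entry $1$ at $(p,q)$ if $p$ and $q$ lie in the same $S_j$-orbit, and $0$ otherwise. The group $P$ permutes the factors $S_j$ by conjugation, so
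$$X=X_1+\dots+X_k$$
commutes with $P$ and belongs to the commutant.

The matrix $X_j/m$ is the average of the permutation matrices of $S_j$. These averages are commuting projections, so the eigenvalues of $X$ belong to $\{0,m,\dots,km\}$. The value $km$ is the row sum. It occurs only on vectors fixed by the whole socle, which are constant because the socle is transitive.

Let $\ell$ be a prime dividing $m$. Proposition 10 now shows that $\ell^{\nu(|B|)}$ divides $jm$ for some $1\le j\le k$. Therefore
$$\ell^{\,\nu(|B|)-\nu(m)}\le k.\tag{4}$$

If $|B|=m^k$, then (4) gives $2^{k-1}\le k$, so $k\le 2$. Otherwise, $m=|S|$ and $|B|=m^{k'}$ with $k\le 2k'$. By Burnside's $p^aq^b$ theorem, we may choose $\ell\ge5$. Then (4) gives $5^{k'-1}\le 2k'$, so $k'=1$ and again $k\le2$.

We excluded $k=1$ in the first part, so $k=2$. By Fact 3, the socle maps onto $T$. Its intersection with $\ker\psi$ is therefore one of its two factors, say $S_1$. Then $S_1$ and $S_2$ are both minimal normal subgroups of $P$. The kernel of $\psi$ meets $S_2$ trivially, so it centralizes $S_2$ and equals $S_1$. Hence $P=S_1\times S_2$.

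We may thus identify $B$ with $T$, with $S_1$ acting by left multiplications and $S_2$ by right multiplications. By (3), each $\pi_i|_B$ is a left multiplication, possibly followed by right multiplication by $\tau$. Consequently, the commutant contains the right multiplications by all elements of the group algebra $\mathbb C T$ that commute with $\tau$.

A nonabelian simple group has an irreducible representation of dimension at least three. In such a representation, $\tau$ has a repeated eigenvalue, since its only possible eigenvalues are $1$ and $-1$. Its centralizer in the corresponding matrix factor of $\mathbb C T$ is therefore noncommutative. This contradicts the first assertion of Proposition 10.

All cases are excluded. This proves Proposition 15, and with it Theorem 11. ∎

## 5. Conclusion

We have shown that a single layer of unambiguous stars does not suffice to express all regular languages, however concatenation and Boolean operations are used. The word problem of every nonsolvable group is a counterexample. The obstruction lies in the powers of one letter, and it depends on the chosen generators as well as on the group.

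Three questions remain.

1. Is the hierarchy $(\mathcal U_h)$ infinite? Our argument stops at the second level, where the inner stars can already count a block of $a$'s.
2. Does some solvable group give a language of unambiguous height at least two? Lemma 2, which lets us examine one star at a time, fails for solvable groups.
3. Can unambiguity be removed? For an arbitrary star-free language $K$, one records the existence of paths rather than their number. The equality (1) is then replaced by a condition on supports, to which the counting in Lemma 8 does not apply.

On the last question, Theorem 11 gives one constraint. If the $\mathrm{Alt}(5)$ language of the introduction has generalized star height one, then every expression witnessing this must apply a star to a language that is not a code.
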